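\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{obs}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\M}{\mathbf{M}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\ce}{\mathrm{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\pair}{\operatorname{pair}}
\newcommand{\Pro}[1]{\mathbf{Pr}\left[\,#1\,\right]}
\newcommand{\Ex}[1]{\mathbf{E}\left[\,#1\,\right]}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{\textbf{Optimal Discrepancy for Randomized Load Balancing\\ on Arbitrary Network Topologies}}
\author{Claude}
\date{Autonomous unpublished manuscript}

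\begin{document}
\maketitle

\begin{abstract}
We study the balancing of indivisible tokens along a sequence of matchings on $n$ nodes. Matched nodes split their tokens evenly, and a fair coin places the leftover token. Sauerwald and Sun proved that on regular graphs this protocol reaches constant discrepancy within the spectral bound for divisible load. Berenbrink et al.\ lowered the constant to $3$ on all graphs.

Let $\tau(K)$ be the time that divisible load needs to go from discrepancy $K$ to $1$. Our main result is that tokens reach discrepancy $2$ in $\Oh(\tau(K)+\tau(n))$ rounds with probability $1-n^{-c}$, on every graph and for every sequence of matchings. The value $2$ is optimal. Discrepancy $1$ follows after $\Oh(\tau(n)/\delta)$ more rounds if the average load has distance $\delta$ from the integers, and this bound is tight. Finally, the worst-case discrepancy after $\Oh(\tau(K))$ rounds is $\Theta(\min\{K,1+(\log n/\log K)^{1/3}\})$ for every $K\ge2$. This answers a question stated by Berenbrink et al.
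\end{abstract}

\tableofcontents

\section{Introduction}

Suppose that each of the $n$ nodes of a network holds some unit-size \emph{tokens}. In every round a matching is activated, and any two matched nodes share their tokens as equally as they can. If their total is odd, a fair coin decides who receives the extra token. The quality of the outcome is its \emph{discrepancy}, the largest load minus the smallest.

If load can be split arbitrarily (the \emph{continuous case}), the process is linear and converges at the speed of a Markov chain. Write $\tau(K)$ for the number of rounds it needs to bring the discrepancy from $K$ down to $1$. With tokens (the \emph{discrete case}), every round adds rounding errors, and one wants to know how much they cost.

Rabani, Sinclair and Wanka~\cite{RSW98} bounded these errors in terms of the spectral gap $1-\lambda$, and Friedrich and Sauerwald~\cite{FS09} obtained roughly the square root of their bound for randomized rounding. Sauerwald and Sun~\cite{SS12} removed the dependence of the discrepancy on the gap. They reach a large constant in $\Oh(\log(Kn)/(1-\lambda))$ rounds, for random matchings on regular graphs and for periodic sequences of constantly many matchings.

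The strongest general result is due to Berenbrink, Els\"asser, Friedetzky, Hosseinpour, Kaaser, Kling and Sauerwald~\cite{B25}. They reach discrepancy $3$ on every graph within the spectral bound on $\tau(K)$, with probability $1-\exp(-(\log n)^{1-\varepsilon})$. Their analysis uses a local mixing condition on the matchings in addition to global mixing. They also formulate the general question: what is a tight bound on the discrepancy after $\Oh(\tau(K))$ rounds?

Discrepancy $2$ was known on particular networks, such as the hypercube~\cite{MS09} and the complete graph~\cite{BFKK18}. Mavronicolas and Sauerwald~\cite{MS10} showed that discrepancy $1$ needs $\Omega(n)$ rounds in the worst case, whatever the matchings are.

\paragraph{Our Results} The only assumption on the matchings is that those of different rounds are independent. In particular they may be deterministic. Throughout, $K\ge2$ bounds the initial discrepancy and $\overline x$ is the average load. The formal definition of $\tau$ is in Section~\ref{sec:model}.

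\begin{theorem}\label{thm:main}
Let $G$ be any graph and $c>0$ any constant. With probability at least $1-n^{-c}$, after $\Oh(\tau(K)+\tau(n))$ rounds every load differs by at most $1$ from the integer nearest to $\overline x$. In particular, the discrepancy is at most $2$. For deterministic matchings, $\tau(K)+\Oh(\tau(n))$ rounds suffice. Moreover, after $\Oh\big((1+\frac{\log K}{\log n})\,\tau(n)\big)$ rounds the expected discrepancy is at most $2+\Oh(1/n)$.
\end{theorem}

All these running times are within the spectral bounds used in~\cite{SS12,B25}. For $K\ge n^{\Omega(1)}$, the time to reach discrepancy $2$ is $\Oh(\tau(K))$. Two questions remain: when does the discrepancy drop to $1$, and what happens for smaller $K$? The next two theorems answer them.

\begin{theorem}\label{thm:perfect}
Let $G$ be any graph, $c>0$ any constant, and $\delta:=\max\{\operatorname{dist}(\overline x,\Z),1/n\}$. With probability at least $1-n^{-c}$, the discrepancy is at most $1$ after $\Oh(\tau(K)+\tau(n)/\delta)$ rounds.
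\end{theorem}

The term $\tau(n)/\delta$ cannot be improved in general (Section~\ref{sec:perfectlower}). The closest earlier result concerns two-species annihilation along single random edges, which essentially corresponds to loads in $\{-1,0,1\}$. For that process, Rybicki, Solnerzik, Stietel and Vacus~\cite{RSSV25} proved a spectral bound with the same factor $1/\delta$.

\begin{theorem}\label{thm:small}
Let $D:=\min\big\{K,\;1+(\log n/\log K)^{1/3}\big\}$.
\begin{enumerate}
\item On every graph, the discrepancy after $\Oh(\tau(K))$ rounds is $\Oh(D)$ with probability at least $1-\exp(-(\log n)^{2/3})$.
\item Let $C\ge1$ be any constant. For all large $n$ and all $K\ge2$, there are a tree with $n$ nodes and maximum degree at most $3$, a periodic sequence of matchings on it, and an initial load vector of discrepancy at most $K$, such that the discrepancy after $C\tau(K)$ rounds is $\Omega(D)$ with probability $1-o(1)$. The constant in $\Omega$ depends only on $C$.
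\end{enumerate}
\end{theorem}

Thus the worst-case answer to the question in~\cite{B25} is $\Theta(D)$ for all $K$, and exactly $2$ for $K\ge n^{\Omega(1)}$. In particular, the term $\tau(n)$ cannot be dropped from Theorem~\ref{thm:main}. The lower bound uses a long period, and we do not claim that the exponent $1/3$ is also optimal for identically distributed random matchings. Table~\ref{tab:compare} summarizes the comparison.

\begin{table}[t]
\centering\small
\begin{tabular}{lllll}
\toprule
Graphs & Rounds & Discrepancy & Failure probability & Reference\\
\midrule
regular & spectral bound & $\Oh(1)$ & $\exp(-(\log n)^{\Omega(1)})$ & \cite{SS12}\\
all & spectral bound & $3$ & $\exp(-(\log n)^{1-\varepsilon})$ & \cite{B25}\\
\midrule
all & $\Oh(\tau(K)+\tau(n))$ & $2$ & $n^{-c}$ & Theorem~\ref{thm:main}\\
all & $\Oh(\tau(K)+\tau(n)/\delta)$ & $1$ & $n^{-c}$ & Theorem~\ref{thm:perfect}\\
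all & $\Oh(\tau(K))$ & $\Oh(D)$ & $\exp(-(\log n)^{2/3})$ & Theorem~\ref{thm:small}\\
\bottomrule
\end{tabular}
\caption{Comparison with previous work. For periodic matchings, \cite{SS12} requires a constant period.}\label{tab:compare}
\end{table}

\paragraph{Our Techniques} Suppose that a node ends with load above an integer $a\ge\overline x+1/2$. Trace this load back in time along a path. Every node that was matched with the path had load at least $a$ immediately afterwards. We show that the probability of this is exponentially small in the \emph{capacity} of the path, which measures how many different random walks the path meets. We then show that \emph{every} path through an interval in which the continuous process mixes has capacity at least $\log n$. These two facts give discrepancy $2$ directly, with no intermediate stages and no local mixing condition. For Theorem~\ref{thm:small} we add a supermartingale whose exponent is quadratic in the loads.

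Several ingredients have predecessors. Following a load along a path goes back to the canonical paths of~\cite{FS09}. Lemma~\ref{lem:noise} is the local $2$-divergence argument of~\cite{SS12}. Our product inequalities are in the spirit of the negative correlation of tokens in~\cite{SS12,B25}. The potential $\Gamma$ in Section~\ref{sec:small} is related to the ``spread'' that yields the cube root in the overhang problem~\cite{PPTWZ09}.

\paragraph{Organization} Section~\ref{sec:model} defines the model, and Section~\ref{sec:capacity} bounds the capacity of paths. Sections~\ref{sec:main}, \ref{sec:perfect} and~\ref{sec:small} prove Theorems~\ref{thm:main}, \ref{thm:perfect} and~\ref{thm:small}, respectively.

\paragraph{Basic Notations} The graph is $G=(V,E)$ with $|V|=n$, and $n$ is assumed to be large in terms of the constants in our statements. Load vectors are rows. Functions $f\colon V\to\mathbb R$ are columns, and $\ip fx:=\sum_v f(v)x_v$. The indicator function of a node $v$ is $\one_v$. We write $\disc(x):=\max_vx_v-\min_vx_v$, $z^+:=\max\{z,0\}$ and $z^-:=\max\{-z,0\}$. Logarithms are natural unless a base is shown.

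\section{The Matching Model}\label{sec:model}

\subsection{Sequences of Matchings}
The symbol $\M^{(t)}$ denotes both the matching of round $t$ and the symmetric, doubly stochastic matrix that averages over its edges and fixes unmatched nodes. Let $\M^{[s,t]}:=\M^{(s)}\cdots\M^{(t)}$, where an empty product is the identity. The interval $[s,t]$ consists of the rounds $s+1,\dots,t$. Let $\pair_t(v)$ be the set consisting of $v$ and its partner in round $t$, if it has one.

The matchings are independent of each other and of the rounding coins. This covers the \emph{balancing circuit model}, in which $d$ fixed matchings are repeated periodically, the \emph{random matching model}, and the asynchronous model with one random edge per round. All lemmas about loads and paths are for a fixed sequence of matchings, unless stated otherwise. In the proofs of the theorems we condition on that sequence.

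\subsection{The Continuous Case}
The continuous load vector is $\xi^{(t)}:=x^{(0)}\M^{[1,t]}$, where $x^{(0)}$ is the initial load vector. Define
\[
\rho[s,t]:=\sup\big\{\disc(\xi\,\M^{[s+1,t]}) \colon \xi\in\mathbb R^V,\ \disc(\xi)\le1\big\}.
\]
We have $\rho\le1$, and $\rho$ is submultiplicative under concatenation of intervals. Taking a unit vector for $\xi$ gives
\begin{equation}\label{eq:entries}
\big|\M^{[s+1,t]}_{u,v}-1/n\big|\le\rho[s,t]\qquad\text{for all }u,v\in V.
\end{equation}

\begin{defi}
Let $\tau(K)$ be the least $t$ such that $\Pro{\rho[s,s+t]\le1/K}\ge1-1/n$ for all $s\ge0$. We assume that it is finite. A \emph{phase} is the concatenation of two intervals that both have $\rho\le1/(2n)$.
\end{defi}

For identically distributed matchings, $\tau(K)$ is the quantity $\tau_{\mathrm{cont}}(K,1)$ of~\cite{SS12}. For a balancing circuit it exceeds that quantity by less than one period. By \cite[Section~2]{SS12}, $\tau(K)=\Oh(d\log(Kn)/(1-\lambda))$ for a balancing circuit, where $1-\lambda$ is the spectral gap associated with the matrix of one period. Likewise, $\tau(K)=\Oh(\log(Kn)/(1-\lambda))$ for random matchings that contain each edge with probability $\Omega(1/\Delta)$, where $\Delta$ is the maximum degree and $1-\lambda$ is the gap of the diffusion matrix. Our proofs do not use these bounds.

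\begin{obs}\label{obs:amplify}
Let the matchings be random, and let $r\in\mathbb N$ and $\varepsilon>0$ be constants.
\begin{enumerate}
\item An interval of length $r\tau(K)$ has $\rho\le1/K$ with probability at least $1-n^{-r}$.
\item An interval of length $4(r+1)\tau(n)$ is a phase with probability at least $1-n^{-r}$.
\item If $K\ge n^\varepsilon$, then $\tau(n)=\Oh(\tau(K))$.
\end{enumerate}
\end{obs}
\begin{proof}
For the first statement, it suffices that one of $r$ independent subintervals has $\rho\le1/K$. For the second, apply the first to four subintervals. For the third, concatenate $\lceil1/\varepsilon\rceil$ intervals of length $2\tau(K)$.
\end{proof}

\subsection{The Discrete Case}
Let $x^{(t)}\in\Z^V$ be the load vector after round $t$. Negative loads are allowed. If the loads on a matching edge have sum $\sigma$, an independent fair coin selects the endpoint that receives $\lceil\sigma/2\rceil$, and the other endpoint receives $\lfloor\sigma/2\rfloor$. Hence $x^{(t)}=x^{(t-1)}\M^{(t)}+e^{(t)}$, where $e^{(t)}_u=-e^{(t)}_v=\pm\frac12$ on each edge $\{u,v\}$ with odd sum and $e^{(t)}$ vanishes elsewhere. For every function $f$,
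\begin{equation}\label{eq:step}
\ip f{x^{(t)}}=\ip{\M^{(t)}f}{x^{(t-1)}}+\ip f{e^{(t)}}.
\end{equation}
The following facts are immediate from the update rule (cf.~\cite{SS12}).

\begin{obs}\label{obs:basic}
The maximum load never increases and the minimum load never decreases. For fixed coins, the process is monotone in the initial vector and commutes with adding an integer to all loads. Negating the initial vector and reversing all coins negates the process.
\end{obs}

By the last property, every upper bound on the loads has a mirror image for lower bounds.

\begin{lemma}\label{lem:noise}
For any deterministic functions $f_1,\dots,f_T$,
\[
\Ex{\exp\Big(\sum_{t=1}^T\ip{f_t}{e^{(t)}}\Big)}\le\exp\Big(\frac14\sum_{t=1}^T\big(\|f_t\|_2^2-\|\M^{(t)}f_t\|_2^2\big)\Big).
\]
In particular, $\Ex{\exp\ip\theta{x^{(T)}-\xi^{(T)}}}\le\exp(\|\theta\|_2^2/4)$ for every $\theta\colon V\to\mathbb R$.
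\end{lemma}
\begin{proof}
Given the past, $\ip{f_t}{e^{(t)}}$ is a sum of independent terms $\pm(f_t(u)-f_t(v))/2$ over some of the edges of $\M^{(t)}$. Now use $\cosh z\le\ce^{z^2/2}$ and
\[
\sum_{\{u,v\}\in\M^{(t)}}(f_t(u)-f_t(v))^2=2\big(\|f_t\|_2^2-\|\M^{(t)}f_t\|_2^2\big).
\]
For the second statement take $f_t=\M^{[t+1,T]}\theta$. Then \eqref{eq:step} and the sum of norms both telescope.
\end{proof}

\section{Paths and Capacity}\label{sec:capacity}

\begin{defi}\label{def:cap}
A \emph{path} on $[s,T]$ is a sequence $\gamma=(\gamma_s,\dots,\gamma_T)$ of nodes with $\gamma_{t-1}\in\pair_t(\gamma_t)$ for $s<t\le T$. Its \emph{hitting functions} $h_t=h^\gamma_t$ are defined backwards in time. Let $h_T:=\one_{\gamma_T}$. Obtain $\widehat h_t$ from $h_t$ by setting the values on $\pair_t(\gamma_t)$ to $1$, and let $h_{t-1}:=\M^{(t)}\widehat h_t$. The \emph{capacity} of $\gamma$ is $\capa(\gamma):=\|h_s\|_1$.
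\end{defi}

Note that $0\le h_t\le1$ and $h_t(\gamma_t)=1$, so $\capa(\gamma)\ge1$. The recursion has a probabilistic meaning. Start a random walk at $v$ at time $s<T$, with transition matrix $\M^{(t)}$ in round $t$. Then $h_s(v)$ is the probability that it \emph{hits} $\gamma$, that is, that it lies in $\pair_t(\gamma_t)$ at some time $t\in(s,T]$.

The next lemma says that a path of small capacity forces a large transition probability between its endpoints.

\begin{lemma}\label{lem:cap}
Every path $\gamma$ on $[s,T]$ satisfies $\capa(\gamma)\ge1+\log_2\big(1/\M^{[s+1,T]}_{\gamma_s,\gamma_T}\big)$.
\end{lemma}
\begin{proof}
Let $g_t:=\M^{[t+1,T]}\one_{\gamma_T}$ and $N_t:=\|h_t\|_1$. We show by backward induction that
\begin{equation}\label{eq:gh}
g_t\ge2^{1-N_t}h_t\quad\text{pointwise.}
\end{equation}
Equality holds for $t=T$. If $\gamma_t$ is unmatched in round $t$, then $N_{t-1}=N_t$, and it suffices to multiply \eqref{eq:gh} by $\M^{(t)}$.

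Otherwise let $v$ be the partner of $\gamma_t$ and let $\eta:=h_t(v)$. Then $N_{t-1}=N_t+1-\eta$. Outside $\{\gamma_t,v\}$ we have $h_{t-1}=\M^{(t)}h_t$, so $g_{t-1}\ge2^{1-N_t}h_{t-1}\ge2^{1-N_{t-1}}h_{t-1}$ there. On $\{\gamma_t,v\}$ we have $h_{t-1}=1$ and
\[
g_{t-1}\ge2^{1-N_t}\cdot\frac{1+\eta}2\ge2^{1-N_t}\cdot2^{\eta-1}=2^{1-N_{t-1}},
\]
because $2^\eta\le1+\eta$ on $[0,1]$. This proves \eqref{eq:gh}. The lemma is the case $t=s$, evaluated at $\gamma_s$.
\end{proof}

Capacity accumulates over several phases, until it is of order $n$.

\begin{lemma}\label{lem:phases}
If $[s,T]$ consists of $m$ consecutive phases, then every path $\gamma$ on $[s,T]$ satisfies
\[
h_s^\gamma(v)\ge\frac14\min\Big\{\frac{m\log n}n,1\Big\}\quad\text{for all }v\in V,\qquad\text{and hence}\qquad\capa(\gamma)\ge\frac14\min\{m\log n,n\}.
\]
\end{lemma}
\begin{proof}
Consider one phase, and let $\gamma'$ be the restriction of $\gamma$ to the second of its two intervals. By \eqref{eq:entries} and Lemma~\ref{lem:cap}, $\capa(\gamma')\ge1+\log_2(2n/3)\ge\log n$. Wherever the random walk is at the start of the phase, it ends the first interval at any given node with probability at least $1/(2n)$. It therefore hits $\gamma'$ with probability at least $\capa(\gamma')/(2n)\ge\log n/(2n)$. By the Markov property, $h^\gamma_s(v)\ge1-\exp(-m\log n/(2n))$. Finally, $1-\ce^{-z/2}\ge\min\{z,1\}/4$ for $z\ge0$.
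\end{proof}

\section{Proof of the Main Theorem (Theorem~\ref{thm:main})}\label{sec:main}

The proof has three steps. We first trace a high load back along a path and charge for all loads that it meets. We then turn this into a tail bound in terms of capacity. Finally, we insert the bound of Lemma~\ref{lem:phases}.

\subsection{Tracing a Load Backwards}
We state the first step for a class of test functions, because Section~\ref{sec:perfect} needs a second one.

\begin{defi}
A function $\varphi\colon[0,1]\times\Z\to(0,\infty)$ with $\varphi(0,\cdot)=1$ is \emph{admissible} if:
\begin{itemize}
\item[(A1)] For every $y\ge0$, $\varphi(h,y)$ is non-decreasing in $h$.
\item[(A2)] The product $\varphi(1,y)\varphi(1,y')$ depends only on $y+y'$.
\item[(A3)] If $(Y,Y')$ is the random result of balancing two loads $(y,y')$, and $\bar h=(h+h')/2$, then
\[
\Ex{\varphi(h,Y)\,\varphi(h',Y')}\le\varphi(\bar h,y)\,\varphi(\bar h,y').
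\]
\end{itemize}
For $h\colon V\to[0,1]$ and $y\in\Z^V$, let $F_h(y):=\prod_{v}\varphi(h(v),y_v)$.
\end{defi}

Different edges use independent coins. So (A3) implies, for any execution $(y^{(t)})$ of the protocol,
\begin{equation}\label{eq:product}
\Ex{F_h(y^{(t)})\;\middle|\;y^{(t-1)}}\le F_{\M^{(t)}h}(y^{(t-1)}).
\end{equation}
The \emph{random path} on $[s,T]$ ending in $w$ has $\gamma_T=w$, and $\gamma_{t-1}$ is uniform in $\pair_t(\gamma_t)$. It is independent of the coins, and $\Pro{\gamma_s=u}=\M^{[s+1,T]}_{u,w}$.

\begin{lemma}\label{lem:back}
Let $\varphi$ be admissible, let $(y^{(t)})$ be an execution of the protocol, and let $\gamma$ be the random path on $[s,T]$ ending in $w$. Then
\[
\Ex{(y_w^{(T)})^+\,\varphi(1,y_w^{(T)})}\le\Ex{(y^{(s)}_{\gamma_s})^+\,F_{h_s^\gamma}(y^{(s)})}.
\]
\end{lemma}
\begin{proof}
Fix a round $t$, a node $u$ and a function $h\colon V\to[0,1]$ with $h(u)=1$. Let $\widehat h$ be $h$ with the values on $\pair_t(u)$ set to $1$. We claim that
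\begin{equation}\label{eq:onestep}
\Ex{(y_u^{(t)})^+F_h(y^{(t)})\;\middle|\;y^{(t-1)}}\le\frac1{|\pair_t(u)|}\sum_{u'\in\pair_t(u)}(y^{(t-1)}_{u'})^+\,F_{\M^{(t)}\widehat h}(y^{(t-1)}).
\end{equation}
If $u$ is unmatched, this is \eqref{eq:product}. Suppose that $u$ is matched with $v$. If $y_u^{(t)}\ge1$, then $y_v^{(t)}\ge0$, since the two loads differ by at most $1$ after the round. By (A1), replacing $h$ by $\widehat h$ can therefore only increase the left side.

After this replacement, the factors that belong to different edges are conditionally independent. For the edges other than $\{u,v\}$ we use (A3). The product $\varphi(1,y_u)\varphi(1,y_v)$ is unchanged by the round, by (A2). With $\sigma:=y_u^{(t-1)}+y_v^{(t-1)}$, the remaining factor satisfies
\[
\Ex{(y_u^{(t)})^+\;\middle|\;y^{(t-1)}}=\frac{\lceil\sigma/2\rceil^++\lfloor\sigma/2\rfloor^+}2=\frac{\sigma^+}2\le\frac{(y_u^{(t-1)})^++(y_v^{(t-1)})^+}2 .
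\]
This proves \eqref{eq:onestep}. The function $\M^{(t)}\widehat h$ equals $1$ on $\pair_t(u)$, so the step can be repeated. Start with $u=w$ and $h=\one_w$, and apply \eqref{eq:onestep} for $t=T,\dots,s+1$. The nodes $u'$ form the random path, and the functions are its hitting functions.
\end{proof}

\subsection{A Tail Bound in Terms of Capacity}

\begin{theorem}\label{thm:tail}
Let $s\le T$, $a\in\Z$ and $\beta>0$. Suppose that $\xi^{(s)}_v\le a-\beta$ for all $v\in V$, and that every path on $[s,T]$ has capacity at least $N$. Then for every node $w$,
\[
\Ex{(x_w^{(T)}-a)^+}\le\exp(-\beta^2N/2).
\]
\end{theorem}
\begin{proof}
Let
\[
\varphi(h,y):=\exp\big(\beta hy+\beta^2(2h-h^2)/4\big).
\]
Properties (A1) and (A2) are clear. For (A3), note that $Y-Y'$ is either $0$ or a uniform sign. Hence
\[
\Ex{\ce^{\beta(hY+h'Y')}}\le\exp\big(\beta\bar h(y+y')+\beta^2(h-h')^2/8\big).
\]
The last term is cancelled exactly, because $h^2+h'^2=2\bar h^2+(h-h')^2/2$. So $\varphi$ is admissible.

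We apply Lemma~\ref{lem:back} to $y^{(t)}:=x^{(t)}-a$. Since $\varphi(1,y)\ge1$ for $y\ge0$, it suffices to bound the right side of that lemma for each fixed path $\gamma$. Write $u:=\gamma_s$, $h:=h_s^\gamma$ and $\theta:=\beta h+\one_u$. From $z^+\le\ce^{z-1}$ we get
\[
(y_u^{(s)})^+F_h(y^{(s)})\le\exp\Big(-1+\ip\theta{x^{(s)}-\xi^{(s)}}+\ip\theta{\xi^{(s)}-a}+\frac{\beta^2}2\|h\|_1-\frac{\beta^2}4\|h\|_2^2\Big).
\]
Here $\ip\theta{\xi^{(s)}-a}\le-\beta^2\|h\|_1-\beta$. Also $\|\theta\|_2^2=\beta^2\|h\|_2^2+2\beta+1$, as $h(u)=1$. By Lemma~\ref{lem:noise}, the expectation is at most
\[
\exp\Big(-\frac34-\frac\beta2-\frac{\beta^2}2\|h\|_1\Big)\le\exp(-\beta^2N/2).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
\begin{proof}
We may assume that $c$ is a positive integer. Let $a_0$ be an integer nearest to $\overline x$, and put $m:=128(c+2)$. Suppose that $\rho[0,s]\le1/(4K)$ and that $[s,T]$ consists of $m$ phases. Then $\xi_v^{(s)}\le\overline x+\frac14\le(a_0+1)-\frac14$ for all $v$. By Lemma~\ref{lem:phases}, every path on $[s,T]$ has capacity at least $32(c+2)\log n$. Theorem~\ref{thm:tail} with $a=a_0+1$ and $\beta=1/4$, together with its mirror image, gives
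\begin{equation}\label{eq:final}
\Ex{\sum_{w}\big(|x_w^{(T)}-a_0|-1\big)^+}\le2n\cdot n^{-c-2}.
\end{equation}
The sum is an integer, so it vanishes with probability at least $1-2n^{-c-1}$.

For $[0,s]$ take an interval of length $(c+1)\tau(K)$ followed by one phase. By Observation~\ref{obs:amplify}, all our suppositions then hold with probability at least $1-2n^{-c-1}$ for some $T=\Oh(\tau(K)+\tau(n))$. For deterministic matchings, the first interval needs only length $\tau(K)$. This proves the statements that hold with probability $1-n^{-c}$.

For the expectation, let $c:=1$ and $r:=1+\lceil\log K/\log n\rceil$, and let $[0,s]$ consist of $3r$ intervals of length $\tau(n)$. If at least $r$ of them have $\rho\le1/n$, then $\rho[0,s]\le1/(4K)$. This fails with probability at most $2^{3r}n^{-2r}\le1/(Kn)$, and in that case the discrepancy is still at most $K$. The next $\Oh(\tau(n))$ rounds fail to form $m$ phases with probability at most $n^{-2}$. In that case, provided $\rho[0,s]\le1/(4K)$, Theorem~\ref{thm:tail} with $N=1$ bounds the left side of \eqref{eq:final} by $2n$. The discrepancy is at most $2$ plus the sum in \eqref{eq:final}, so its expectation is at most $2+\Oh(1/n)$.
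\end{proof}

\section{Perfect Balance}\label{sec:perfect}

After Theorem~\ref{thm:main} and a shift, all loads lie in $\{-1,0,1\}$. Let $A$ and $B$ count the nodes with load $+1$ and $-1$, respectively. Both counts drop by one when a $+1$ is matched with a $-1$, and they do not change otherwise.

\subsection{Proof of Theorem~\ref{thm:perfect}}

\begin{lemma}\label{lem:annihilate}
Let $y^{(s)}\in\{-1,0,1\}^V$ have $A\ge1$ entries $+1$ and $B$ entries $-1$.
\begin{enumerate}
\item During the next phase, $A$ decreases with probability at least $1-\exp(-B\log n/(8n))$.
\item During the next $m+1$ phases, $A$ decreases by at least $\min\{A,\lfloor B/12\rfloor\}$ with probability at least $1-n\exp\big(-B\min\{m\log n,n\}/(32n)\big)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\varphi(h,y):=(1+h)^{y^+}(1-h/2)^{y^-}$. Property (A1) is clear, and (A2) holds since $\varphi(1,y)=2^y$. For (A3), let $\sigma:=y+y'$. If $\sigma\ge0$, the expectation equals
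\[
\big((1+h)(1+h')\big)^{\lfloor\sigma/2\rfloor}(1+\bar h)^{\sigma-2\lfloor\sigma/2\rfloor}\le(1+\bar h)^\sigma .
\]
If $\sigma<0$, it is at most $(1-\bar h/2)^{-\sigma}$ in the same way. In both cases it is at most $\varphi(\bar h,\sigma)$. Since $(1+\bar h)(1-\bar h/2)\ge1$, we have $\varphi(\bar h,\sigma)\le\varphi(\bar h,y)\varphi(\bar h,y')$. So $\varphi$ is admissible.

Given $A'\le A$, let $\widetilde y^{(s)}$ arise from $y^{(s)}$ by changing all but $A'$ of the entries $+1$ to $0$. Run both vectors with the same coins until the final time $T$. By monotonicity, $y^{(T)}-\widetilde y^{(T)}$ is non-negative, and its entries sum to $A-A'$. If $\widetilde y^{(T)}$ has no entry $+1$, then $y^{(T)}$ has at most $A-A'$ of them. It therefore suffices to bound $\sum_w\Pro{\widetilde y_w^{(T)}=1}$.

For the first statement take $A'=1$, and let $u$ be the node with $\widetilde y_u^{(s)}=1$. By Lemmas~\ref{lem:back} and~\ref{lem:phases},
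\[
2\Pro{\widetilde y^{(T)}_w=1}\le\M^{[s+1,T]}_{u,w}\cdot2\Big(1-\frac{\log n}{8n}\Big)^B .
\]
Summing over $w$ proves the claim.

For the second statement take $A'=\min\{A,\lfloor B/12\rfloor\}$, and let $s'$ be the end of the first phase. Apply Lemma~\ref{lem:back} on $[s',T]$, and then \eqref{eq:product} on $[s,s']$. This gives
\[
\Pro{\widetilde y^{(T)}_w=1}\le\max_\gamma F_{f^\gamma}(\widetilde y^{(s)}),\qquad\text{where }f^\gamma:=\M^{[s+1,s']}h^\gamma_{s'}
\]
and $\gamma$ ranges over the paths on $[s',T]$. By \eqref{eq:entries}, all values of $f^\gamma$ lie between $\capa(\gamma)/(2n)$ and $3\capa(\gamma)/(2n)$. Hence
\[
F_{f^\gamma}(\widetilde y^{(s)})\le\exp\Big(\frac{\capa(\gamma)}n\Big(\frac{3A'}2-\frac B4\Big)\Big)\le\exp\Big(-\frac{B\capa(\gamma)}{8n}\Big).
\]
Lemma~\ref{lem:phases} and a sum over $w$ finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:perfect}]
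By Theorem~\ref{thm:main} and Observation~\ref{obs:basic}, we may start with loads in $\{-1,0,1\}$ and assume that $B-A=n\cdot\operatorname{dist}(\overline x,\Z)$. We have to reach $A=0$. As long as $A\ge1$, we have $B\ge\delta n$. By Observation~\ref{obs:amplify}, with probability at least $1-n^{-c-1}$ the next $\Oh(1/\delta)=\Oh(n)$ intervals of length $\Oh(\tau(n))$ are all phases. Put $C_1:=32(c+3)$.

While $A\ge1$ and $B\ge C_1\log n$, we apply the second statement of Lemma~\ref{lem:annihilate} with $m=\lceil C_1n/B\rceil$. Each application fails with probability at most $n^{-c-2}$. A successful one either reaches $A=0$ or reduces $B$ to at most $\frac{12}{13}B$. So there are $\Oh(\log n)$ applications. Their lengths $\Oh(n/B)$ are dominated by a geometric series, and they use $\Oh(1/\delta)$ phases in total.

Suppose that $A\ge1$ afterwards. Then $A\le B<C_1\log n$ and $\delta n<C_1\log n$. By the first statement of the lemma, each further phase reduces $A$ with conditional probability at least $\delta\log n/16$, until $A=0$. A binomial variable with $\lceil32C_1/\delta\rceil$ trials and this success probability has mean at least $2C_1\log n$. By the Chernoff bound, it is below $C_1\log n$ with probability at most $n^{-C_1/4}$. Hence $\Oh(1/\delta)$ more phases suffice. A union bound completes the proof.
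\end{proof}

\subsection{Lower Bounds}\label{sec:perfectlower}
The case $b=1$ of the next lemma is essentially the lower bound of~\cite{MS10}.

\begin{lemma}\label{lem:lowerone}
Let $1\le b\le n/4$ and $T\le n/2$. For any fixed or random sequence of matchings, there is an initial vector with one entry $+1$, $b$ entries $-1$ and all other entries $0$, such that $\Pro{\disc(x^{(T)})=2}\ge\exp(-4bT/n)$.
\end{lemma}
\begin{proof}
Put on every node a particle that carries its load, and exchange the two particles on each matching edge with probability $1/2$. This realizes the protocol until the $+1$ meets a $-1$. The particle with load $+1$ meets at most $T$ others. Choose the $b$ particles with load $-1$ uniformly at random. The probability that it meets none of them is at least
\[
\prod_{i=0}^{T-1}\Big(1-\frac b{n-1-i}\Big)\ge\Big(1-\frac{2b}n\Big)^T\ge\ce^{-4bT/n}.
\]
Some fixed choice does at least as well.
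\end{proof}

Thus on no network can the $2$ in Theorem~\ref{thm:main} be replaced by $1$ within $o(n)$ rounds. The vectors in the lemma have $\delta=\Theta(b/n)$. On the complete graph with $n$ even and uniformly random perfect matchings, they keep discrepancy $2$ with probability exactly $(1-b/(n-1))^T$, for every $T$. There $\tau(n)=\Oh(\log n)$, so a failure probability of $1/n$ requires $\Omega(\tau(n)/\delta)$ rounds.

\section{Small Initial Discrepancies}\label{sec:small}

\subsection{The Upper Bound}
Theorem~\ref{thm:tail} first makes the load above a suitable level sparse. We then show that a high load at the end needs many high loads at a single earlier time (Lemma~\ref{lem:support}), and that this is unlikely (Lemma~\ref{lem:quadratic}).

In both lemmas, $(y^{(t)})_{0\le t\le T}$ is an execution with non-negative loads and rounding errors $e^{(t)}$. We fix a node $w$ and put $g_t:=\M^{[t+1,T]}\one_w$, so that $g_{t-1}=\M^{(t)}g_t$.

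\begin{lemma}\label{lem:quadratic}
Let $\Lambda>0$ and $H_t:=\frac12\sum_v(y_v^{(t)})^2\log(1+\Lambda g_t(v))$. Then $\exp(H_t)$ is a supermartingale.
\end{lemma}
\begin{proof}
It suffices to consider one edge $\{u,v\}$ of round $t$. Write the values of $1+\Lambda g_t$ at $u$ and $v$ as $z\ce^{\eta}$ and $z\ce^{-\eta}$. Then $1+\Lambda g_{t-1}$ equals $z\cosh\eta\ge1$ at both nodes. After the round the two loads are $p\ge p'\ge0$, in random order. Put $S:=(p^2+p'^2)/2$ and $r:=(p^2-p'^2)/2$. The expected contribution of the edge to $\exp(H_t)$ is the factor $z^S\cosh(r\eta)$.

We claim that $\cosh(r\eta)\le(\cosh\eta)^S$. This is trivial if $p=p'$. If $p=p'+1$, then $S=r^2+\frac14\ge\max\{r,r^2\}$. For $r\le1$, convexity gives $\log\cosh(r\eta)\le r\log\cosh\eta$. For $r\ge1$, integrating $\tanh(r\eta)\le r\tanh\eta$ over $\eta\ge0$ gives $\log\cosh(r\eta)\le r^2\log\cosh\eta$. This proves the claim.

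The factor is therefore at most $(z\cosh\eta)^S$. Balancing does not increase the sum of the squared loads, so this is at most the contribution of the edge to $\exp(H_{t-1})$.
\end{proof}

\begin{lemma}\label{lem:support}
Let $L>1$ and $j,k>0$. There is a random variable $Z$ with $\Pro{Z\ge z}\le\exp(-Lz^2/2)$ for all $z>0$ and the following property. If at each time $t\in[0,T]$ at most $k$ nodes $v$ satisfy both $g_t(v)>1/L$ and $y_v^{(t)}>j$, then
\[
y_w^{(T)}\le\ip{g_0}{y^{(0)}}+j+2k+Z .
\]
\end{lemma}
\begin{proof}
Split $g_t$ into the lower part $\ell_t:=\min\{g_t,1/L\}$ and the upper part $p_t:=g_t-\ell_t$. By concavity of the minimum,
\[
\mu_t:=\ell_{t-1}-\M^{(t)}\ell_t=\M^{(t)}p_t-p_{t-1}\ge0 .
\]

\emph{The lower part.} Let $Z:=\sum_{t=1}^T\ip{\ell_t}{e^{(t)}}$. Summing \eqref{eq:step} over $t$ gives
\begin{equation}\label{eq:low}
\ip{\ell_T}{y^{(T)}}+\sum_{t=1}^T\ip{\mu_t}{y^{(t-1)}}=\ip{\ell_0}{y^{(0)}}+Z .
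\end{equation}
We have $\|\ell_T\|_1+\sum_t\|\mu_t\|_1=\|\ell_0\|_1\le1$ and $0\le\ell_t\le1/L$. Therefore
\[
\sum_{t=1}^T\big(\|\ell_t\|_2^2-\|\M^{(t)}\ell_t\|_2^2\big)\le\|\ell_T\|_2^2+\sum_{t=1}^T\big(\|\ell_{t-1}\|_2^2-\|\M^{(t)}\ell_t\|_2^2\big)\le\frac{\|\ell_T\|_1}L+\frac2L\sum_{t=1}^T\|\mu_t\|_1\le\frac2L .
\]
Lemma~\ref{lem:noise} yields $\Ex{\ce^{\alpha Z}}\le\ce^{\alpha^2/(2L)}$ for all $\alpha>0$, which implies the tail bound.

\emph{The upper part.} This part of the argument is deterministic. Fix an execution that satisfies the hypothesis. The left side of \eqref{eq:low} is non-negative, so the conclusion holds if $y^{(T)}_w\le j$. Otherwise let $q_T:=p_T$ and
\[
q_{t-1}(v):=\begin{cases}\min\{(\M^{(t)}q_t)(v),\,p_{t-1}(v)\}&\text{if }y_v^{(t-1)}>j,\\0&\text{otherwise.}\end{cases}
\]
Then $0\le q_t\le p_t$, and each $q_t$ is supported on at most $k$ nodes. The removed mass $r_t:=\M^{(t)}q_t-q_{t-1}$ is non-negative, and $\|q_0\|_1+\sum_t\|r_t\|_1=\|q_T\|_1\le1$. At a node with $y_v^{(t-1)}>j$ we have $r_t(v)\le\mu_t(v)$. Hence $\ip{r_t}{y^{(t-1)}}\le j\|r_t\|_1+\ip{\mu_t}{y^{(t-1)}}$, and \eqref{eq:step} gives
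\begin{equation}\label{eq:top}
\ip{p_T}{y^{(T)}}\le\ip{p_0}{y^{(0)}}+j+\sum_{t=1}^T\ip{\mu_t}{y^{(t-1)}}+\sum_{t=1}^T\ip{q_t}{e^{(t)}} .
\end{equation}

To bound the last sum, let $\Gamma(q):=\sum\min\{q(u),q(v)\}$, summed over all unordered pairs of distinct nodes. Averaging $q(u)$ and $q(v)$ raises the term of this pair by $|q(u)-q(v)|/2$. By concavity, it does not lower the sum of the other terms. Treating the edges of the matching one at a time, we obtain
\[
\ip{q_t}{e^{(t)}}\le\frac12\sum_{\{u,v\}\in\M^{(t)}}|q_t(u)-q_t(v)|\le\Gamma(\M^{(t)}q_t)-\Gamma(q_t).
\]
The support of $\M^{(t)}q_t$ has at most $2k$ nodes, so $\Gamma(\M^{(t)}q_t)\le\Gamma(q_{t-1})+2k\|r_t\|_1$. Also $\Gamma(q_0)\le k\|q_0\|_1$. By telescoping,
\[
\sum_{t=1}^T\ip{q_t}{e^{(t)}}\le k\|q_0\|_1+2k\sum_{t=1}^T\|r_t\|_1\le2k .
\]
Adding \eqref{eq:low} and \eqref{eq:top} completes the proof, since $\ip{\ell_T+p_T}{y^{(T)}}=y_w^{(T)}$.
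\end{proof}

\begin{proof}[Proof of the first statement of Theorem~\ref{thm:small}]
Let $j:=\lceil(\log n/\log K)^{1/3}\rceil$. If $K\ge n^{1/20}$, apply Theorem~\ref{thm:main} and Observation~\ref{obs:amplify}. If $K\le j$, the claim holds because the discrepancy never increases. So assume $j<K<n^{1/20}$. With probability at least $1-60/n$, the first $60\tau(K)$ rounds form three intervals with $\rho\le K^{-20}$ each. We condition on such a sequence of matchings.

Let $a:=\lceil\overline x\rceil+j+1$. After the first interval, all continuous loads are at most $a-j$. The matrix of the second interval has entries at most $2K^{-20}$ by \eqref{eq:entries}. So every path on that interval has capacity at least $20\log K$ by Lemma~\ref{lem:cap}. At its end, Theorem~\ref{thm:tail} gives $\Ex{(x_v-a)^+}\le K^{-10j^2}$ for all $v$. By Markov's inequality, the vector $y:=(x-a)^+$ has average at most $K^{-6}$, except with probability
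\[
K^{6-10j^2}\le K^{-4j^2}\le\exp\big(-3(\log n)^{2/3}\big).
\]

Condition on such a vector $y$, and rename the third interval $[0,T]$. By monotonicity, the execution started from $y^{(0)}:=y$ dominates $x-a$. Fix $w$. Since $0\le y\le K$, we have $\ip{g_0}{y}\le K^{-6}+K\cdot K^{-20}\le2K^{-6}$. In Lemma~\ref{lem:quadratic} take $\Lambda:=K^4$. Then $H_0\le\frac12K^5\ip{g_0}y\le1$. The maximal inequality for non-negative supermartingales gives
\[
\Pro{\max_{0\le t\le T}H_t\ge3\log n}\le\ce\cdot n^{-3}.
\]
A node with $g_t(v)>K^{-2}$ and $y_v^{(t)}>j$ contributes at least $j^2\log K$ to $H_t$. Outside the above event, there are thus at most $3\log n/(j^2\log K)\le3j$ such nodes at each time.

Now apply Lemma~\ref{lem:support} with $L:=K^2$ and $k:=3j$. Since $j^2K^2\ge j^3\log K\ge\log n$, we have $\Pro{Z\ge3j}\le n^{-4}$. Hence $y_w^{(T)}\le10j+1$ with probability at least $1-4n^{-3}$. A union bound over $w$ shows that the maximum load is at most $\overline x+11j+3$. Together with the mirror image, the discrepancy is at most $22j+6=\Oh(D)$. The failure probabilities add up to less than $\exp(-(\log n)^{2/3})$.
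\end{proof}

\subsection{The Lower Bound}
We attach many short paths to a part of the network that mixes within each period. On one of these paths, all coins will favor the outer endpoint.

\begin{proof}[Proof of the second statement of Theorem~\ref{thm:small}]
Let
\[
j:=\Big\lfloor\min\Big\{K,\Big(\frac{\log n}{168\,C\log K}\Big)^{1/3}\Big\}\Big\rfloor .
\]
If $j=0$, then $D=\Oh(1)$, and a path graph with a single token is an example. Otherwise $j=\Omega(D)$, and we show that the discrepancy stays at least $j$.

\emph{The network.} Let $m:=\lfloor\sqrt n\rfloor$. The tree consists of a path with $n':=n-mj\ge n/2$ nodes, called the \emph{spine}, and $m$ \emph{legs}. Each leg is a path $u_0,u_1,\dots,u_j$, where the \emph{roots} $u_0$ are distinct spine nodes. One period has three parts, in this order:
\begin{enumerate}
\item The two matchings formed by alternate spine edges are repeated until their product has all its spine entries in $[1/(2n'),2/n']$. This is possible because their product is doubly stochastic and ergodic on the spine.
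\item One round uses all leg edges $\{u_{i-1},u_i\}$ with $i$ even.
\item One round uses all leg edges $\{u_{i-1},u_i\}$ with $i$ odd.
\end{enumerate}
Let $d$ be the length of the period.

\emph{The continuous time.} Let $r:=(j+1)^2$. A column of the matrix of $r$ periods is the distribution of the first node of a random path with a given end. Follow this path backwards. While it is on a leg, record in each leg round the index $i$ of the edge $\{u_{i-1},u_i\}$ that contains it. Use $i=j+1$ or $i=0$ if it is unmatched at $u_j$ or $u_0$, respectively. Until it reaches $0$, the index is a simple random walk reflected at $j+1$. Its expected time to reach $0$ is at most $r$, and there are $2r$ leg rounds. So with probability at least $1/2$, the path is on the spine when it enters one of the $r$ spine parts.

After each spine part, a path on the spine is at a root with probability at most $2m/n'\le4/\sqrt n$. If it is not at a root, it is still on the spine at the next spine part. So with probability at least $\frac12(1-4r/\sqrt n)\ge\frac14$, it is on the spine when it enters the last one. Hence every column has all its spine entries at least $1/(8n')$, which implies $\rho\le7/8$ for $r$ full periods. It follows that
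\[
\tau(K)\le d\big(1+r\lceil8\log K\rceil\big)\le40\,dj^2\log K .
\]

\emph{The discrete process.} On every leg give $u_i$ the load $i$, and give all spine nodes the load $0$. The discrepancy is $j\le K$. There are fewer than $n$ tokens and no load becomes negative, so some node is empty at all times.

The first $C\tau(K)$ rounds meet at most $42Cj^2\log K$ periods. In these rounds each leg uses at most $42Cj^3\log K\le\frac14\log n$ coins. Call a leg \emph{lucky} if all its coins assign the rounded-up share to the endpoint farther from the root. The legs are lucky independently, each with probability at least $n^{-1/4}$. So some leg is lucky with probability $1-o(1)$.

On a lucky leg, the inequalities $x_{u_i}\ge i$ for $0\le i\le j$ are preserved. Indeed, the root always has non-negative load. When $\{u_{i-1},u_i\}$ is matched, the two loads sum to at least $2i-1$, and $u_i$ receives the rounded-up share. Thus $u_j$ keeps load at least $j$, and the discrepancy stays at least $j$.
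\end{proof}

\end{document}
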